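# Parameterized Complexity Results for Jump Systems with an Application to General Factors

Claude

*Autonomous unpublished manuscript*

## Abstract

Constant-parity jump systems generalize polymatroids, even delta-matroids, and the degree sequences of the subgraphs of a graph. Separable convex functions can be minimized over them efficiently. Finding a point whose coordinates belong to arbitrary lists is NP-hard, since it includes the general factor problem.

We show that minimizing an arbitrary separable function over a constant-parity jump system $J\subseteq\{0,\dots,N\}^k$, given by a membership oracle, is fixed-parameter tractable in $k$. Points that obey arbitrary lists can be found and counted deterministically in time $8^k(kN)^{O(1)}$. For the general factor problem on arbitrary graphs we obtain the bound $4^kn^{O(1)}$, where $k$ is the number of lists that are neither intervals nor parity intervals. The algorithms rest on a structure theorem: every constant-parity jump system is described by inequalities generalizing Tutte's $f$-factor condition, and the inequalities violated by an outside point form a contractible poset.

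## 1 Introduction

In Lovász's GENERAL FACTOR problem [12], each vertex $v$ of a graph has a list $K(v)$, and we look for a spanning subgraph whose degrees obey the lists. Gutin, Kim, Soleimanfallah, Szeider and Yeo [7] proved fixed-parameter tractability for bipartite graphs with $k$ vertices on one side and singleton lists on the other. Their running time is $2^{O(k^22^k)}n^{O(1)}$, and their method needs the remaining vertices to fall into few classes of twins. They asked which other general factor problems are fixed-parameter tractable.

We show that tractability follows from an exchange property of degree sequences alone, with no assumption on the graph. The sets with this property are the *constant-parity jump systems*, defined in Section 1.2.

> SEPARABLE JUMP OPTIMIZATION
>
> *Instance:* A constant-parity jump system $J\subseteq\{0,\dots,N\}^k$, given by a membership oracle and one of its points, and tables $c_1,\dots,c_k:\{0,\dots,N\}\to\mathbb R\cup\{\infty\}$.
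>
> *Task:* Find $x\in J$ minimizing $\sum_i c_i(x_i)$.

Lists correspond to costs in $\{0,\infty\}$. We prove the following, and all algorithms are deterministic.

> (1) SEPARABLE JUMP OPTIMIZATION is fixed-parameter tractable in $k$.
>
> (2) If the finite costs are integers written in unary, the optimal points can be found and counted in $8^k$ times polynomial time.
>
> (3) GENERAL FACTOR can be solved in time $4^kn^{O(1)}$ if all but $k$ lists are intervals or parity intervals. In particular, every instance with $n$ vertices can be solved in time $4^nn^{O(1)}$.
>
> (4) Result (1) is false without constant parity. With edge costs, even the problem of [7] is W[1]-hard.

The difficulty is that jump systems have holes. A triangle has subgraphs with degrees $(0,0,0)$ and $(2,2,2)$, but none with degrees $(1,1,1)$. Our main structural result, Theorem 2, is an exact inclusion–exclusion formula for the indicator function of $J$, holes included. Each of its terms involves only a *chain* of inequalities, so it can be summed by dynamic programming.

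In constraint programming, the extended global cardinality constraint prescribes, for each value, a list of the allowed numbers of its occurrences. By (3), consistency for $k$ values can be decided in $4^k$ times polynomial time. This replaces the doubly exponential bound of [7] by a single exponential one.

### 1.1 Related Work

Cornuéjols [5] solved GENERAL FACTOR in polynomial time when no list skips two consecutive integers. Weighted versions and extensions to jump systems, under the same condition on the lists, are treated by Kobayashi [8] and by Shao and Xu [18]. Separable convex minimization over jump systems is due to Ando, Fujishige and Naitoh [1].

Lovász [13] extended Tutte's $f$-factor theorem [19] to jump systems satisfying additional assumptions. Our classification of coordinates in Section 2.1 follows his structure theory [12, 13].

It is known that holes disappear inside a residue class modulo 2. For degree sequences see Anstee and Nam [2]. Lassota and Ligthart [9] proved this for a subclass of the jump M-convex functions, and Liu [11] treats all such functions. Theorem 2(i) is an explicit min–max form of this phenomenon for sets. Convexity alone does not handle arbitrary lists, and our counting algorithm depends on Theorem 2(ii).

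For the convex hull of $J$, the counterpart of Theorem 2(ii) is the Brianchon–Gram formula, used in this setting by Eur, Fink, Larson and Spink [6]. That formula covers systems without holes, such as polymatroids. It does not see the odd components in Tutte's condition, which destroy the underlying bisubmodularity.

### 1.2 Notation and Preliminaries

We write $\|\cdot\|$ for the $\ell_1$-norm, and $[P]\in\{0,1\}$ for the truth value of a statement $P$. We assume $k,N\ge1$. A *parity interval* is a set $\{l,l+2,\dots,m\}$. A *step* is a vector $s=\pm e_i$; it is a step *from $y$ to $z$* if $\|z-y-s\|<\|z-y\|$.

A nonempty finite set $J\subseteq\mathbb Z^k$ is a *jump system* [4] if, for all $y,z\in J$ and every step $s$ from $y$ to $z$, either $y+s\in J$, or $y+s+t\in J$ for some step $t$ from $y+s$ to $z$. It has *constant parity* if the norms of all its points are congruent modulo 2. We then call it a *cp system*.

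We use two standard facts. First, cp systems are closed under translation, sign changes of coordinates, Minkowski sums, and fixing the values of some coordinates (if the result is nonempty) [4]. Products of parity intervals are cp systems. So is the set of degree sequences of the spanning subgraphs of a multigraph, where a loop counts twice.

Second, cp systems have the following property, due to Geelen [14, Lemma 2.1].

**Exchange.** *If $y,z\in J$ and $s$ is a step from $y$ to $z$, then there is a step $t$ from $y+s$ to $z$ such that both $y'=y+s+t$ and $z'=z-s-t$ belong to $J$.*

We refer to this as *exchanging* $(y,z,s)$. The numbers $y'_j,z'_j$ lie between $y_j$ and $z_j$ and have the same sum. Hence

$$|y'_j|+|z'_j|\le |y_j|+|z_j|\qquad\text{for every }j.\tag{1}$$

Let $W=\{-1,0,1\}^k$, partially ordered by $v\le w$ if $v_i\in\{0,w_i\}$ for all $i$. Let $S(w)$ be the support of $w$ and $R(w)$ its complement. Put

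$$g_w(z)=w\cdot z+|\{i\in R(w): z_i\text{ is odd}\}|.$$

Then $g_w(z)\le\|z\|$. Equality holds exactly when $w_iz_i\ge0$ on $S(w)$ and $|z_i|\le1$ on $R(w)$.

## 2 Fixed-Parameter Tractability

Most of this section serves to prove the following theorem.

**Theorem 1.** *Let $J\subseteq\{0,\dots,N\}^k$ be a cp system, given by a membership oracle and one point. Let $a_1,\dots,a_k$ map $\{0,\dots,N\}$ to a commutative ring. Then*

$$\sum_{x\in J}\ \prod_{i=1}^k a_i(x_i)$$

*can be computed with $O(8^kk^3N)$ oracle calls, $O(4^kk^2N^2)$ ring operations, and $8^k(kN)^{O(1)}$ further time.*

### 2.1 Nearest Points

Let $Z$ be a cp system. Let $d(Z)$ be the least norm of a point of $Z$, and let $U(Z)$ be the set of points attaining it. Every other point has norm at least $d(Z)+2$.

Each coordinate $i$ has a *type*, determined by the nonzero values of $u_i$ for $u\in U(Z)$. It is *idle* if there are none, *positive* or *negative* if they all have that sign, and *two-sided* otherwise. Let $w(Z)\in W$ be $1$ on the positive coordinates, $-1$ on the negative ones, and $0$ elsewhere.

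**Lemma 1.** *If $i$ is two-sided, then $|u_i|\le1$ for all $u\in U(Z)$, and $U(Z)$ is invariant under changing the sign of coordinate $i$.*

*Proof.* Take any $u,v\in U(Z)$ with $u_i>0>v_i$, and exchange $(u,v,-e_i)$. Both new points have norm at least $d(Z)$, so equality holds in (1). Their $i$-th coordinates are $u_i-c$ and $v_i+c$, where $c\in\{1,2\}$. If $c<u_i-v_i$, then (1) is strict for $j=i$. Hence $c=u_i-v_i=2$, and the new points are $u-2e_i$ and $v+2e_i$. □

**Lemma 2.**

(a) *If $w(Z)_i=0$, then $U(Z+\{0,\pm2e_i\})=U(Z)$.*

(b) *If $w(Z)_i=\sigma\ne0$, then $d(Z+\sigma e_i)=d(Z)+1$, and every coordinate has the same type in $Z+\sigma e_i$ as in $Z$.*

*Proof.* Write $d=d(Z)$ and $U=U(Z)$.

(a) We must show that every point $z$ of the larger system with $\|z\|\le d$ lies in $Z$. By symmetry let $z=y-2e_i$ with $y\in Z$. The bound on $\|z\|$ excludes $y_i\le0$. If $y_i=1$, then $y\in U$, so $i$ is two-sided, and $z\in U$ by Lemma 1.

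Suppose $y_i\ge2$. Then $y\notin U$ by Lemma 1, so $\|y\|=d+2$. Choose $u\in U$ with $u_i$ least, and exchange $(u,y,e_i)$. If the second step $t$ is $e_i$, then $z\in Z$. Otherwise $t$ concerns another coordinate. Consider $u'=u+e_i+t$ and $y'=y-e_i-t$.

If $i$ is idle, neither point lies in $U$. Their norms then sum to at least $2d+4$, contrary to (1).

If $i$ is two-sided, then $u_i=-1$, and (1) has slack 2 in coordinate $i$. Thus both points lie in $U$. By Lemma 1, $y'_i=1$ and $v=y'-2e_i\in Z$. Now $y-v=3e_i+t$. Exchange $(v,y,e_i)$. If the second step is $e_i$, we obtain $y-2e_i=z$. If it is $t$, we obtain $v+e_i+t=z$. So $z\in Z$.

(b) Assume $\sigma=1$. Put $Z'=Z+e_i$ and $U'=U(Z')$. For $y\in Z$ with $y_i\ge0$ we have $\|y+e_i\|=\|y\|+1$. If $y_i<0$, then $y\notin U$ and $\|y+e_i\|=\|y\|-1\ge d+1$. Therefore $d(Z')=d+1$ and

$$U+e_i=\{z\in U':z_i\ge1\}.\tag{2}$$

In particular, two-sided coordinates remain two-sided. Fix $v\in U+e_i$ with $v_i\ge2$. By Lemma 1, coordinate $i$ remains positive. If $j\ne i$ is not idle in $Z$ and is two-sided in $Z'$, then Lemma 1 and (2) show that it is two-sided in $Z$. So positive and negative coordinates keep their types.

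Finally, let $j$ be idle in $Z$, and suppose $z\in U'$ has $z_j\ne0$. Then $z_i=0$ by (2). Exchange $(z,v,e_i)$ in $Z'$. By (1), both new points lie in $U'$. The second step is not $e_i$, because $\|v-2e_i\|<\|v\|$. So both new points have positive $i$-th coordinate, and by (2) their $j$-th coordinates vanish. But these coordinates sum to $z_j+v_j=z_j\ne0$, a contradiction. □

### 2.2 Local and Global Maxima

For $w\in W$ let $\varphi_Z(w)=\min_{z\in Z}g_w(z)$. The function $\varphi_Z$ can have local maxima that are not global. We remove them by a particular way of breaking ties. Let $D_Z(w)$ be the set of all $i\in R(w)$ such that $z_i$ is odd for some minimizer $z$ of $g_w$ on $Z$. Define

$$\psi_Z(w)=\bigl(\varphi_Z(w),\,-|D_Z(w)|,\,-|S(w)|\bigr),$$

and compare these triples lexicographically.

An *even box* is a product $I=\prod_i I_i$ of parity intervals of even integers. For $t\in I$ we have $g_w(z+t)=g_w(z)+w\cdot t$. Consequently

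$$\varphi_{Z+I}(w)=\varphi_Z(w)+\min_{t\in I}w\cdot t,\qquad D_{Z+I}(w)=D_Z(w).\tag{3}$$

Below, $M$ denotes an even integer greater than $2\|z\|$ for all $z\in Z$.

**Lemma 3.** *The vector $w=w(Z)$ is the unique maximizer of $\psi_Z$, and $\varphi_Z(w)=d(Z)$.*

*Proof.* Let $D$ be the set of two-sided coordinates. Let $I_i=\{Mw_i\}$ on $S(w)$, and $I_i=\{-M,-M+2,\dots,M\}$ on $R(w)$. By repeated use of Lemma 2, the system $Z+I$ has the same types as $Z$, and $d(Z+I)=d(Z)+M|S(w)|$. For every $z\in Z$,

$$\min_{t\in I}\|z+t\|=g_w(z)+M|S(w)|.$$

Hence $\varphi_Z(w)=d(Z)$. Moreover, every minimizer of $g_w$ is congruent modulo 2 to a point of $U(Z+I)$. Thus $D_Z(w)\subseteq D$.

Every $v\in W$ has $\varphi_Z(v)\le d(Z)$. Suppose equality holds. Then each $u\in U(Z)$ minimizes $g_v$ and satisfies $g_v(u)=\|u\|$. It follows that $D\subseteq D_Z(v)$, and that each $i\in S(w)$ has $v_i=w_i$ or $i\in D_Z(v)$. Thus $|D_Z(v)|\ge|D|$, with equality only if $v\ge w$. This gives $\psi_Z(v)<\psi_Z(w)$ for $v\ne w$. □

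An *order interval* is a nonempty set of the form $\{v\in W:a\le v\le b\}$ or $\{v\in W:a\le v\}$. It is a product of sets of allowed signs. To an order interval $X$ we assign an even box $I(X)$, coordinate by coordinate, as follows. Here $\sigma=\pm1$.

| Allowed signs | Factor of $I(X)$ |
|---|---|
| $\{\sigma\}$ | $\{M\sigma\}$ |
| $\{0,\sigma\}$ | $\{0,2\sigma,\dots,M\sigma\}$ |
| $\{0\}$ | $\{-M,-M+2,\dots,M\}$ |
| $\{-1,0,1\}$ | $\{0\}$ |

The function $v\mapsto\min_{t\in I(X)}v\cdot t$ is constant on $X$ and smaller by at least $M$ outside $X$. By (3), $\psi_{Z+I(X)}$ orders $X$ as $\psi_Z$ does, and it ranks all of $X$ above all other vectors. By Lemma 3,

$$w(Z+I(X))\text{ is the unique maximizer of }\psi_Z\text{ on }X.\tag{4}$$

**Lemma 4.** *Let $X$ be an order interval and $w\in X$. If $\psi_Z(w)\ge\psi_Z(v)$ for every $v\in X$ comparable with $w$, then $w$ maximizes $\psi_Z$ on $X$.*

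*Proof.* Replacing $Z$ by $Z+I(X)$ and choosing $M$ anew, we may assume $X=W$. After sign changes, $w\in\{0,1\}^k$. Write $S=S(w)$ and $R=R(w)$. Put

$$Z_1=Z+I(\{v:v\le w\}),\qquad Z_2=Z+I(\{v:v\ge w\})=Z+Mw.$$

The hypothesis and (4) give $w(Z_1)=w(Z_2)=w$.

Take any $u\in U(Z_1)$. Write $u=z+t$, with $z\in Z$ and $t$ in the box defining $Z_1$. By Lemma 3 and (3),

$$g_w(z)+w\cdot t\le\|u\|=\varphi_{Z_1}(w)=\varphi_Z(w).$$

Since $t\ge0$ on $S$, the point $z$ minimizes $g_w$, and $z_i=u_i\ge0$ for all $i\in S$.

Obtain $z'$ from $z$ by replacing each $z_i$, $i\in R$, by its residue in $\{0,1\}$. Then $\|z'\|=\varphi_Z(w)$, and

$$\|z'+Mw\|=\varphi_Z(w)+M|S|=d(Z_2).$$

The point $z'+Mw$ differs from a point of $Z_2$ by even numbers in the coordinates of $R$. Repeated use of Lemma 2(a) shows that it belongs to $Z_2$. Hence $z'\in Z$.

As $\varphi_Z(w)\le d(Z)$, we conclude that $z'\in U(Z)$ and $\varphi_Z(w)=d(Z)$. The last equality forces all points of $U(Z)$ to be nonnegative on $S$. For any given $i\in S$ we could have chosen $u$ with $u_i>0$, and then $z'_i>0$. So every $i\in S$ is positive in $Z$, that is, $w\le w(Z)$. The hypothesis and Lemma 3 now give $w=w(Z)$. □

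### 2.3 Chains of Tutte Inequalities

For a cp system $J$, define

$$\beta(w,x)=\max_{y\in J}\bigl(w\cdot y-|\{i\in R(w):y_i\not\equiv x_i \pmod 2\}|\bigr).$$

This depends on $x$ only through its parities on $R(w)$. A *pattern* is a pair $(w,p)$ with $p\in\{0,1\}^{R(w)}$. There are $4^k$ patterns, and we also write $\beta(w,p)$.

We call $w\cdot x\le\beta(w,x)$ a *Tutte inequality*, and we say that $x$ *violates* $w$ if it fails. For the degree sequences of the subgraphs of a graph, these are the inequalities of Tutte's $f$-factor theorem, with the parity term accounting for the odd components.

**Theorem 2.** *Let $J\subseteq\mathbb Z^k$ be a cp system and $x\in\mathbb Z^k$.*

(i) $\displaystyle\min_{y\in J}\|x-y\|=\max_{w\in W}\bigl(w\cdot x-\beta(w,x)\bigr)$.

(ii) *Summing over all chains $C$ of $W$, including the empty chain, we have*

$$[x\in J]=\sum_C(-1)^{|C|}\prod_{w\in C}[\,w\cdot x>\beta(w,x)\,].$$

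*If $x\notin J$, the poset of violated vectors is contractible.*

*Proof.* Put $Z=x-J$. Then $\varphi_Z(w)=w\cdot x-\beta(w,x)$, and (i) follows from Lemma 3.

For $Y\subseteq W$, let $E(Y)$ be the sum of $(-1)^{|C|}$ over all chains $C\subseteq Y$. Thus $E(\emptyset)=1$. List $W$ by decreasing $\psi_Z$, breaking remaining ties arbitrarily. This also lists each order interval. We claim that every nonempty initial segment $Y$ of the list of an order interval $X$ has $E(Y)=0$.

We use induction on $|Y|$, the case $|Y|=1$ being clear. Otherwise let $w$ be the last element of $Y$, and put

$$Y^-=\{v\in Y:v<w\},\qquad Y^+=\{v\in Y:v>w\}.$$

These are initial segments of the order intervals $\{v\in X:v\le w\}$ and $\{v\in X:v\ge w\}$. Since $w$ is not the unique maximizer on $X$, Lemma 4 shows that at least one of them is nonempty. Splitting the chains according to whether they contain $w$, we get by induction

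$$E(Y)=E(Y\setminus\{w\})-E(Y^-)E(Y^+)=0.$$

The same induction shows that the order complex of $Y$ is contractible. The link of $w$ is the join of the complexes of $Y^-$ and $Y^+$, so it is contractible, and adding $w$ does not change the homotopy type.

The violated vectors form an initial segment of $W$. By (i), this segment is empty exactly when $x\in J$. This proves (ii). □

The tie-breaking rule does not appear in the formula, so the algorithm only needs the values of $\beta$.

### 2.4 The Algorithm

We compute these values by local search. Let $B_w$ be the set of vectors with entries in $\{0,\pm2\}$ on $R(w)$ and zero entries on $S(w)$.

**Lemma 5.** *If $z\in Z$ does not minimize $g_w$, then there are steps $s,t$ with $z+s+t\in Z+B_w$ and $g_w(z+s+t)<g_w(z)$.*

*Proof.* A translation that is even on $R(w)$ changes $g_w$ by a constant. So we may assume $z_i\in\{0,1\}$ on $R(w)$ and $z_i=2w_i$ on $S(w)$. Then $g_w(z)=\|z\|$. Put $Z'=Z+B_w$ and $v=w(Z')$.

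Suppose $z\in U(Z')$. By Lemma 1, $v$ agrees with $w$ on $S(w)$. If $v_i\ne0$ for some $i\in R(w)$, then $z-2v_ie_i\in Z'$ shows that $\varphi_{Z'}(v)\le\|z\|-2$, contrary to Lemma 3. Thus $v=w$, and $\varphi_Z(w)=\varphi_{Z'}(w)=\|z\|$. This contradicts the assumption on $z$.

Hence $Z'$ has points of norm less than $\|z\|$. Let $y$ be such a point closest to $z$, and exchange $(z,y,s)$ for any step $s$ from $z$ to $y$. By the choice of $y$ we have $\|y-s-t\|\ge\|z\|$. Now (1) gives $g_w(z+s+t)\le\|z+s+t\|\le\|y\|<g_w(z)$. □

*Proof of Theorem 1.* The algorithm has two phases.

**Phase 1: the table $\beta$.** Fix a pattern $(w,p)$, extend $p$ by zeros, and put $Z=p-J$. Then $\beta(w,p)=-\varphi_Z(w)$. Start at the known point of $Z$. Given the current point $z$, examine all pairs $s,t$ with $g_w(z+s+t)<g_w(z)$, and search $z+s+t+B_w$ for a point of $Z$. Any such point has smaller $g_w$, and we move to it. If none is found, $z$ is optimal by Lemma 5.

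There are $O(kN)$ iterations, each with $O(k^23^{|R(w)|})$ oracle calls. Since $\sum_w6^{|R(w)|}=8^k$, all patterns together need $O(8^kk^3N)$ calls.

**Phase 2: summing over chains.** We use a recurrence in the style of Yates's algorithm. The *top* of a chain is its largest element; the empty chain is given the top $0$. For a pattern $(w,p)$, whether a vector $v\le w$ is violated is determined by $p$ and the values $x_i$, $i\in S(w)$.

For $0\le j\le k$ and an integer $q$, let $T_j(w,p,q)$ be the sum of

$$(-1)^{|C|}\prod_{i\in S(w)}a_i(x_i)$$

over all pairs $(x,C)$ such that

- $x\in\{0,\dots,N\}^{S(w)}$ and $w\cdot x=q$;
- $C$ is a chain of violated vectors whose top is at most $w$ and agrees with $w$ in coordinates $j+1,\dots,k$.

This sum vanishes for $|q|>kN$.

If $w_j=0$, put $Q_j(w,p,q)=0$. Otherwise let $w'$ be $w$ with coordinate $j$ set to zero, let $p^c$ extend $p$ by $p^c_j=c\bmod2$, and put

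$$Q_j(w,p,q)=\sum_{c=0}^N a_j(c)\,T_{j-1}(w',p^c,q-w_jc).$$

This is the contribution of the chains for which $j$ is the last coordinate where the top differs from $w$. Therefore

$$
\begin{aligned}
T_0(0,p,q)&=[q=0]\,[\,0\le\beta(0,p)\,],\\
T_0(w,p,q)&=-[\,q>\beta(w,p)\,]\sum_{j=1}^kQ_j(w,p,q)&&(w\ne0),\\
T_j(w,p,q)&=T_{j-1}(w,p,q)+Q_j(w,p,q)&&(j\ge1).
\end{aligned}
$$

We evaluate these recurrences by increasing $|S(w)|$, using $O(4^kk^2N^2)$ ring operations. Now multiply the formula of Theorem 2(ii) by $\prod_ia_i(x_i)$, sum over $x\in\{0,\dots,N\}^k$, and group the chains by their tops. The required sum is

$$\sum_{(w,p)}\ \sum_q T_0(w,p,q)\prod_{i\in R(w)}\ \sum_{c\equiv p_i\ (\mathrm{mod}\ 2)}a_i(c).\qquad\square$$

For integer costs, shift them to be nonnegative and take $a_i(c)=\tau^{c_i(c)}\in\mathbb Z[\tau]$, with $\tau^\infty=0$. The resulting polynomial counts the points of $J$ of each cost. An optimal point is found by fixing coordinates one at a time. This proves result (2).

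**Corollary 1.** GENERAL FACTOR *on a graph with $n$ vertices can be solved in time $4^kn^{O(1)}$ if all but $k$ lists are intervals or parity intervals.*

*Proof.* Let $V$ be the set of the $k$ exceptional vertices, and add a new vertex $v_0$. Consider any other vertex $u$. If $K(u)=\{l,\dots,m\}$, add $m-l$ parallel edges $uv_0$. If $K(u)=\{l,l+2,\dots,m\}$, add $(m-l)/2$ loops at $u$. In both cases require degree $m$ at $u$.

Let $J$ consist of the degree vectors on $V\cup\{v_0\}$ of the spanning subgraphs meeting these requirements. It is empty or a cp system. The classical algorithms for factors with degree intervals [17] find a point of $J$, or detect emptiness, in polynomial time.

Apply Theorem 1 with $a_v(c)=[c\in K(v)]$ for $v\in V$ and $a_{v_0}=1$. In Phase 1, a search of $y+B_w$ for a point of $J$ is a single $f$-factor computation: add two loops at each $v\in R(w)$ and require degree $y_v+2$ there, and require degree $y_v$ at each $v\in S(w)$. Thus both phases take time $4^kn^{O(1)}$. □

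The extended global cardinality constraint is the case in which $V$ is the set of values and every variable has the list $\{1\}$.

Theorem 1 also applies to structures other than graphs. For example, if the elements of a matroid have $k$ colors, the color-count vectors of its bases form a cp system, and membership is decided by matroid intersection. So an independence oracle suffices to find a basis whose color counts obey arbitrary lists, in $8^k$ times polynomial time. Integral polymatroids, and more generally simultaneous exchange jump systems, become cp systems after adding a parity coordinate [15, Theorem 3.1].

### 2.5 Arbitrary Costs

Because of its signs, the recurrence above cannot be used to compare real costs. We instead cover $J$ by few simple subsets, in the spirit of coverings of convex bodies by Macbeath regions.

**Theorem 3.** SEPARABLE JUMP OPTIMIZATION *can be solved in $f(k)N^{O(1)}$ steps for a computable function $f$. Costs are only added and compared.*

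Call the $2k^2$ vectors $\pm2e_i$ and $\pm e_i\pm e_j$ $(i<j)$ *roots*. For $v,w\in W$, let $v\sqcap w$ be their greatest lower bound, and let $v\sqcup w$ be the sign vector of $v+w$. A function $\sigma:W\to\mathbb R$ is *bisubmodular* if $\sigma(0)=0$ and $\sigma(v)+\sigma(w)\ge\sigma(v\sqcap w)+\sigma(v\sqcup w)$ for all $v,w$.

We use two known facts. The function $b(w)=\max_{y\in J}w\cdot y$ is bisubmodular [4]. For bisubmodular $\sigma$, every edge of the polytope $P_\sigma=\{y:w\cdot y\le\sigma(w)\text{ for all }w\}$ is parallel to a root [3].

For $\sigma\ge0$ and a root $\alpha$, put

$$t_\alpha(\sigma)=\min\{\sigma(w)/|w\cdot\alpha| : w\cdot\alpha\ne0\}.$$

**Lemma 6.** *There is a computable $\gamma=\gamma(k)\ge1$ with the following property. If $\sigma$ is bisubmodular and $|w\cdot\delta|\le\sigma(w)$ for all $w$, then $\delta=\sum_\alpha\lambda_\alpha\alpha$ with $|\lambda_\alpha|\le\gamma\,t_\alpha(\sigma)$.*

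*Proof.* The pairs $(\sigma,\delta)$ satisfying the hypothesis form a rational polyhedral cone depending only on $k$. Compute a finite set of generators, and consider one of them. The smallest face of $P_\sigma$ containing $0$ spans the space of vectors orthogonal to all $w$ with $\sigma(w)=0$. This space contains $\delta$. It is spanned by the edge directions of the face, hence by roots $\alpha$ with $t_\alpha(\sigma)>0$. So some $\gamma$ works for all generators. Each $t_\alpha$ is homogeneous and superadditive, so the same $\gamma$ works on the whole cone. □

*Proof of Theorem 3.* Compute $\beta$ as in Phase 1. Then $b(w)=\max_p\beta(w,p)$, and $\beta(w,p)\ge b(w)-k$ for every $p$. For $x\in J$, the slack $\sigma_x(w)=b(w)-w\cdot x$ is bisubmodular, with values in $\{0,\dots,kN\}$.

Let $1/\eta=2^{k+1}k^3(k+1)\gamma$. Partition $\{0,\dots,kN\}$ into $O(\eta^{-1}\log(2kN))$ intervals, each with maximum at most $1+\eta$ times its minimum. The *profile* of $x$ records $x\bmod2$ and the interval containing $\sigma_x(w)$ for every $w$. The number of profiles is $2^k\cdot O(\eta^{-1}\log(2kN))^{3^k}$, which is at most $f_0(k)N$ for a computable $f_0$.

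By Theorem 2(i), finding a point of $J$ with a given profile is an integer program in $k$ variables. We solve it by Lenstra's algorithm [10]. For each point $x$ found, we construct a set $A\subseteq J$ that contains all points of $J$ with the profile of $x$, and we minimize over $A$.

**Construction.** Write $t_\alpha=t_\alpha(\sigma_x)$. Choose a basis $\alpha_1,\dots,\alpha_k$ of roots greedily, by decreasing $t_\alpha$. Let $A$ consist of all

$$y=x+\sum_j\lambda_j\alpha_j\quad\text{with}\quad \lambda_j\in\mathbb Z,\quad|\lambda_j|\le\frac{t_{\alpha_j}}{k(k+1)},\quad y\equiv x\pmod2.$$

View the basis as a graph $H$ on $\{1,\dots,k\}$, with $\pm2e_i$ as a loop. Each component has as many edges as vertices, so it has exactly one cycle. By independence, a signed sum of the roots on this cycle equals $2e_i$ for some $i$. It follows that the basis generates a lattice containing $2\mathbb Z^k$.

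**$A$ lies in $J$.** For $y\in A$ we have $|w\cdot(y-x)|\le\sigma_x(w)/(k+1)$. If $\sigma_x(w)\le k$, then $w\cdot y=w\cdot x$. Otherwise $w\cdot y\le b(w)-k$. In either case $y$ does not violate $w$, so $y\in J$ by Theorem 2(i).

**$A$ contains the profile.** Let $y\in J$ have the profile of $x$. Then $|w\cdot(y-x)|\le\eta\sigma_x(w)$ for all $w$. Lemma 6 writes $y-x$ as a combination of roots with coefficients at most $\gamma\eta t_\alpha$ in absolute value. Each root $\alpha$ is a combination of those $\alpha_j$ with $t_{\alpha_j}\ge t_\alpha$, and by Cramer's rule the coefficients are at most $2^k$ in absolute value. Thus $y-x=\sum_j\lambda_j\alpha_j$ with

$$|\lambda_j|\le2k^2\,2^k\gamma\eta\, t_{\alpha_j}=\frac{t_{\alpha_j}}{k(k+1)}.$$

The $\lambda_j$ are integers because $y-x\in2\mathbb Z^k$. Hence $y\in A$.

**Minimizing over $A$.** The $\lambda_j$ are variables on the edges of $H$, with $|\lambda_j|\le N$. The cost and the parity condition at a vertex depend only on a signed sum of the incident variables. Treat the components separately. In each, try all values of one variable on the cycle. Solve the remaining tree by dynamic programming, adding children one at a time and recording the partial sum. This takes $(kN)^{O(1)}$ steps. □

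## 3 W[1]-Hardness and an Oracle Lower Bound

Theorem 3 allows arbitrary costs on the degrees of the $k$ exceptional vertices. Costs on the edges behave differently.

**Theorem 4.** *Finding a minimum-cost general factor of a bipartite graph $(U\uplus V,E)$ is W[1]-hard for the parameter $|V|$. This holds even if $K(u)=\{1\}$ for all $u\in U$ and the edge costs are nonnegative integers written in unary.*

*Proof.* We reduce from PARTITIONED CLIQUE, which is W[1]-hard [16]. Let the parts be $V_1,\dots,V_k$, where $k\ge2$, with $n$ vertices in total. Give the $r$-th vertex the label $\ell=r+2nr^2$. The sum of the labels of two distinct vertices determines the pair. Let $L$ be the largest label, and put $Q=kL$.

We call the elements of $U$ variables and those of $V$ values, so that a factor assigns a value to each variable. The values are $a_i,b_i$ for $1\le i\le k$, and $h_{ij}=h_{ji}$ for $i\ne j$. The variables are as follows.

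- For each ordered pair $i\ne j$, there are $L$ variables with domain $\{a_i,h_{ij}\}$. The $r$-th costs $Q(k-1)(2r-1)$ when assigned $a_i$.
- For each $i$, there are $Q^3$ variables with domain $\{a_i,b_i\}$. Each costs 1 when assigned $b_i$.

All other costs are zero. The lists are

$$
\begin{aligned}
K(a_i)&=\{T+QT^2: T=(k-1)\ell(v),\ v\in V_i\},\\
K(b_i)&=\{0,Q,2Q,\dots,Q^3\},\\
K(h_{ij})&=\{2L-\ell(u)-\ell(v): u\in V_i,\ v\in V_j,\ uv\text{ is an edge}\}.
\end{aligned}
$$

In a factor, let $t_{ij}$ variables of the pair $(i,j)$ receive $a_i$, and put $T_i=\sum_{j\ne i}t_{ij}<Q$. The lists of $a_i$ and $b_i$ force $T_i=(k-1)\ell(v_i)$ for some $v_i\in V_i$, and force $b_i$ to be used $Q^3-QT_i^2$ times. For given numbers $t_{ij}$, the least possible cost is therefore

$$kQ^3+Q\sum_i\Bigl((k-1)\sum_{j\ne i}t_{ij}^2-T_i^2\Bigr).$$

By the Cauchy–Schwarz inequality this is at least $kQ^3$, with equality exactly when $t_{ij}=\ell(v_i)$ for all $i\ne j$. In that case the lists $K(h_{ij})$ hold exactly when $v_1,\dots,v_k$ form a clique. So a factor of cost at most $kQ^3$ exists if and only if there is such a clique. The construction is polynomial, and $|V|=2k+\binom k2$. □

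The assumption of constant parity cannot simply be dropped either.

**Proposition 1.** *Let $N$ be odd. A deterministic algorithm that decides whether an arbitrary jump system in $\{0,\dots,N\}^k$ has a point obeying given lists needs at least $((N+1)/2)^k$ membership queries, even if it is given one point.*

*Proof.* Let $J_0$ be the set of points of the box with even coordinate sum. Both $J_0$ and $J_0\cup\{z\}$, for any $z$ in the box, are jump systems containing $0$. Indeed, a step leads to the target, to a point of $J_0$, or to a point from which any further step toward the target enters $J_0$.

Let the lists require $x_1$ to be odd and all other coordinates to be even. No point of $J_0$ obeys them. On input $J_0$, the algorithm must query each of the $((N+1)/2)^k$ points $z$ that do obey them, since otherwise it also rejects $J_0\cup\{z\}$. □

## 4 Conclusion

The violated Tutte inequalities of a constant-parity jump system form a contractible poset. This yields an inclusion–exclusion formula that accounts for all holes, and with it a deterministic single exponential algorithm for arbitrary lists. A covering argument extends fixed-parameter tractability to arbitrary separable costs.

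Two limitations remain. The function $f$ in Theorem 3 is large, and we do not know whether single exponential time is possible for costs written in binary. Also, a list such as $\{0,1,3\}$ counts toward the parameter in Corollary 1, although it satisfies Cornuéjols's gap condition. Such lists lack the simultaneous exchange property on which our proofs depend.
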